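\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Curves and weighted point counting with characters of one prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve over a finite field is known to be determined, up to Frobenius twist, by the group of all its Dirichlet characters together with their $L$-series. We show that the characters of a single prime order $\ell$ suffice. The prime is arbitrary: it may be $2$ or the characteristic, and the ground field need not contain the $\ell$-th roots of unity. More precisely, every isomorphism between the $\ell$-torsion subgroups of two character groups that preserves $L$-series comes from a unique isomorphism of function fields. For $\ell=2$, this says that the zeta functions of the double covers of a curve, with the group law on these covers, determine the curve. The proof uses $\ell$-adic expansions of the $L$-series to lift the given isomorphism to cyclic covers, and then recovers the curve by interpolation in characteristic $p$.
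\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically irreducible curve over a finite field $k$ of characteristic $p$. By Tate's theorem \cite{Tate}, the zeta function of $X$ carries the same information as the isogeny class of its Jacobian, so it does not determine $X$. Cornelissen \cite{Cor} proved that $X$ can be recovered if points are counted with weights: two curves are Frobenius twists of each other as soon as some isomorphism between their groups of Dirichlet characters preserves all $L$-series. His proof, like the later one in \cite{CdSLMS}, uses characters of every order, because it finds $k(X)^*$ as the kernel of the reciprocity map.

We show that one prime order is enough. Fix a prime $\ell$. For a global function field $K$, write $\Ch(K)=\Hom(G_K,\F_\ell)$ for the group of continuous characters of order dividing $\ell$. If $\chi$ is unramified at a place $P$, let $\chi(P)$ be its value on Frobenius and put $e(\chi,P)=\exp(2\pi i\chi(P)/\ell)$. Otherwise put $e(\chi,P)=0$. Then
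$$L(\chi,T)=\prod_P\bigl(1-e(\chi,P)T^{\deg P}\bigr)^{-1}.$$

\begin{theorem}\label{cor}
Let $X,Y$ be smooth, projective, geometrically irreducible curves over a finite field $k$, and let $\ell$ be any prime. Let $\psi\colon \Ch(k(X))\to\Ch(k(Y))$ be a group isomorphism such that
$$L(\chi,T)=L(\psi\chi,T)\quad\text{for all }\chi\in\Ch(k(X)).$$
Then $\psi$ is induced by a unique isomorphism of fields $k(X)\to k(Y)$. In particular, $X$ is isomorphic over $k$ to a Frobenius twist $Y^\sigma$, with $\sigma\in\mathrm{Aut}(k)$.
\end{theorem}

There is no condition on $k$, $\ell$ or the genus, and no $L$-series over an extension of $k$ is part of the hypothesis. If $\ell=2$ and $\chi\ne0$, then $L(\chi,T)$ is the zeta function of a double cover of $X$ divided by that of $X$. So counting points with signs determines the curve.

We deduce Theorem \ref{cor} from a statement about places. A \emph{matching} between global function fields $K$ and $K'$ is a pair $(\varphi,\psi)$, where $\varphi$ is a norm-preserving bijection between their places, $\psi\colon\Ch(K)\to\Ch(K')$ is a group isomorphism, and
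$$e(\chi,P)=e(\psi\chi,\varphi P)\quad\text{for all $\chi$ and $P$.}$$

\begin{theorem}\label{main}
Every matching between two global function fields is induced by a unique isomorphism of fields.
\end{theorem}

For number fields, the analogues of both theorems are due to Smit \cite{Smit}, who attributes the case $\ell=2$ to Dalla Torre. That proof takes place in a Galois extension of $\mathbf{Q}$ containing both fields, for which there is no canonical substitute in characteristic $p$. Indeed, it is remarked in the introduction of \cite{CdSLMS} that function fields seem to require the full character group. Solomatin \cite{Sol} adapted the representation-theoretic method to extensions of a fixed rational function field.

Booher and Voloch \cite{BV1} recover a curve of genus at least two from its unramified characters. Castle, Dan-Cohen and Hasson \cite{CDH}, proving a conjecture from \cite{BV2}, extend this to characters with a given modulus. These results use characters of unbounded order over all finite extensions of $k$. The paper \cite{BV2} also recovers a plane equation from Artin--Schreier covers, but these are indexed by explicit functions of the coordinates, whereas our characters form an abstract group.

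The case $\ell=p$ of Theorem \ref{main} has a short proof by logarithmic differentials. For $\ell\ne p$ there are two parts. In Section \ref{interp} we show that $N$-th power residue symbols determine a curve over $\F_q$ when $N\log N$ is large compared with $\log q$. In Sections \ref{lifting}--\ref{leading} we show that a matching lifts to cyclic extensions. This produces such symbols with $N$ a high power of $\ell$, although only characters of order $\ell$ were given. The lifting draws on R\'edei's triple symbols \cite{Redei}, viewed as Massey products as in \cite{Mor}, on the modification of Selmer groups one place at a time \cite{MR}, and on a determinant formula of the kind conjectured by Gross \cite{Gross} and established for function fields in \cite{Burns}. We prove the versions that we need.

In the final section we show that finitely many characters of order $\ell$ determine the curve. That argument gives no explicit bound. We also leave open whether a single character of prescribed prime order can suffice, as it does for number fields when $\ell$ is odd \cite{CdSLMS}.

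\section{From Theorem \ref{main} to Theorem \ref{cor}}\label{from}

For a set $\cS$ of places, $\Ch_\cS(K)$ denotes the group of characters unramified outside $\cS$. We write $\ram\chi$ for the set of places where $\chi$ ramifies, and $\chi_P\in H_P:=\Hom(K_P^*,\F_\ell)$ for its local component. The character $P\mapsto\deg P$ is denoted by $\deg$, and its multiples are called \emph{constant}. ``Almost all'' means ``all but finitely many''.

We use Chebotarev's theorem and the following facts about $L$-series \cite[Ch.\ 9]{Rosen}. In genus $g$ over $\F_q$, the rational function $L(\chi,T)$ has degree $2g-2+\deg\mathfrak f_\chi$, where $\mathfrak f_\chi$ is the conductor. Its zeros lie on $|T|=q^{-1/2}$, and it is a polynomial unless $\chi$ is constant. We also use class field theory \cite{NSW} in the following form.

\medskip\noindent\textbf{(D)} Let $\Pi$ and $\cS$ be disjoint sets of places, with $\Pi$ finite, and pair $\bigoplus_\Pi H_P$ with $\bigoplus_\Pi K_P^*/\ell$. The annihilator of the image of $\Ch_{\cS\cup\Pi}(K)$ is the image of the group of $f\in K^*$ that are local $\ell$-th powers on $\cS$ and have order divisible by $\ell$ outside $\Pi$. For $\ell\neq p$, the annihilator of the group of $f$ with order divisible by $\ell$ outside $\cS\cup\Pi$ is the image of the group of $\chi\in\Ch_\Pi(K)$ that vanish on $\cS$.

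\medskip\noindent In particular, the components on $\Pi$ of an element of $\Ch_{\cS\cup\Pi}(K)$ can be prescribed freely if $\cS$ has density one, or if $\ell=p$ and $\cS\neq\emptyset$.

\begin{lemma}\label{fourier}
Let $K,K'$ have constant fields of the same size, and let $\cS,\cS'$ be sets of places of density one. If an isomorphism $\psi\colon\Ch_\cS(K)\to\Ch_{\cS'}(K')$ preserves $L$-series, then there is a degree-preserving bijection $\varphi$ between the sets of all places with $e(\chi,P)=e(\psi\chi,\varphi P)$ for all $\chi$ and $P$.
\end{lemma}

\begin{proof}
The zeta functions agree, hence so do the genera, and $\psi$ preserves $w(\chi)=\deg\mathfrak f_\chi$. Two characters have disjoint ramification exactly when $w(\chi+\eta)=w(\chi)+w(\eta)$. So $\psi$ preserves this relation.

Suppose that $\varphi$ has been constructed in degrees less than $n$. Cancelling these Euler factors and comparing coefficients of $T^n$ gives
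\begin{equation}\label{sums}
\sum_{\deg P=n}e(\chi,P)=\sum_{\deg P'=n}e(\psi\chi,P').
\end{equation}
Choose $\chi_1,\chi_2$ such that $\chi_1$ and $\psi\chi_2$ ramify at every place of degree $n$ of $\cS$ and $\cS'$, respectively, at which ramification is possible. Let $W$ be the group of $\eta\in\Ch_\cS(K)$ whose ramification is disjoint from that of $\chi_1$ and $\chi_2$. The group $\psi W$ has the same description on $K'$. Thus $W$ and $\psi W$ are unramified in degree $n$, and by (D) they separate the places of degree $n$.

Replace $\chi$ by $\chi+\eta$ in \eqref{sums}. Each side becomes a linear combination of distinct characters of $W$, indexed by the places of degree $n$. The case $\chi=0$ gives a bijection between these places, and the general case gives $e(\chi,P)=e(\psi\chi,\varphi P)$.
\end{proof}

Taking for $\cS,\cS'$ the sets of all places, we see that Theorem \ref{main} implies Theorem \ref{cor}.

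We record two properties of a matching. Since $\chi_P=0$ if and only if $e(\chi,P)=1$, it induces isomorphisms $\psi_P\colon H_P\to H_{\varphi P}$ that preserve unramified characters and their values. Their duals $K_P^*/\ell\to K'^*_{\varphi P}/\ell$ preserve orders modulo $\ell$. They combine to an isomorphism of idele groups modulo $\ell$-th powers. This restricts to an isomorphism
\begin{equation}\label{kummer}
K^*/\ell\longrightarrow K'^*/\ell,
\end{equation}
because these subgroups are the annihilators of $\Ch(K)$ and $\Ch(K')$. We need the second property for any exponent.

\begin{lemma}\label{tau}
Suppose that $p\nmid N$ and that $K,K'$ contain $\mu_N$. Identify characters of exponent $N$ with Kummer classes. Let $\cS$ have density one and let $\varphi$ be a bijection of places. Let $\psi$ be a homomorphism from the characters of exponent $N$ unramified outside $\cS$ to characters of $K'$ of exponent $N$. Suppose that $f$ is unramified at $P$ if and only if $\psi f$ is unramified at $\varphi P$, and that they then have the same value. Then there is $\tau\in(\Z/N)^*$ with $\ord_{\varphi P}\psi f\equiv\tau\ord_Pf \pmod N$ for all $f$ and $P$.
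\end{lemma}

\begin{proof}
As above, $\psi$ induces local isomorphisms on $\cS$, and these multiply orders by units $\tau_P$. Given distinct $P,Q\in\cS$, take $f$ unramified outside $\cS$ with order $1$ at both. By Chebotarev's theorem in a ray class group, there is a character $f_1$ ramified at a single place $R\in\cS\setminus\ram f$, with order $1$ there, that takes the values $1$ at $P$, $-1$ at $Q$ and $0$ on the rest of $\ram f$. Reciprocity in $K$ shows that $f$ has value $0$ at $R$. Reciprocity in $K'$ then gives $\tau_P=\tau_Q$.
\end{proof}

\section{Revisiting a theorem of Carlitz and McConnel}\label{interp}

A permutation of $\F_q$ that preserves a non-trivial power residue symbol of all differences is semilinear affine \cite{Car,McC}. The next theorem is an analogue in higher genus, for symbols of large order.

\begin{theorem}\label{rigid}
For all $g\ge2$ and $A\ge1$ there is $\delta>0$ with the following property. Let $X,Y$ be curves of genus $g$ over $k=\F_q$, with function fields $K,K'$. Let $q-1=Nm$ with $\log q\le\delta N\log N$, and let $1\le a\le A$ be an integer. Let $\varphi$ be a degree-preserving bijection of places, and $\psi\colon K^*\to K'^*/K'^{*N}$ a homomorphism, such that
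$$\dv\psi f\equiv a\,\varphi(\dv f)\pmod N,\qquad (\psi f)(\varphi x)^m=f(x)^m$$
for all $f$ and all $x\in X(k)$ at which $f$ is a unit. Then some isomorphism of fields $K\to K'$ induces $\varphi$ on all but at most $N$ points of $X(k)$.
\end{theorem}

\begin{proof}
We have $q>N\ge1/\delta$, so we may assume $|X(k)|\ge3q/4$. Let $h\le q^{2g}$ be the class number of $Y$. Let $\Gamma$ be the group of $f\in K^*$ for which there is $f'\in K'^*$ with $\dv f'=\varphi(\dv f)$ and $\psi f=f'^a$. The first condition defines a subgroup of index at most $h$, and $K'^*/K'^{*N}$ has at most $Nh$ elements with divisor zero modulo $N$. Hence $[K^*:\Gamma]\le Nh^2$.

Put $d=\lceil10g\delta N\rceil+3g+1\le15g\delta N$ and $r=d+1-g$. Take an effective divisor $D_0$ of degree $d$, and $f_0\ne0$ in its Riemann--Roch space $\cL(D_0)$ such that $f_0\Gamma\cap\cL(D_0)$ is as large as possible. Then $D=D_0+\dv f_0$ is effective and $|\Gamma\cap\cL(D)|\ge(q^r-1)/(Nh^2)$.

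Let $W$ be the $k$-vector space of those $F\in\cL(mD)$ for which there is $F'\in\cL(am\,\varphi D)$ with $F(x)=F'(\varphi x)$ for all $x\in X(k)$ outside $D$. Consider the affine variety
$$Z=\{f\in\cL(D)\otimes\bar k: f^m\in W\otimes\bar k\}.$$
It contains $0$ and $\Gamma\cap\cL(D)$, and it is defined by equations of degree $m$. Let $Z_i$ be its irreducible components and $\rho$ its codimension. Imposing the equations one at a time, B\'ezout's inequality gives $\sum\deg(Z_i)m^{\dim Z_i}\le m^r$. Also, $Z_i$ has at most $\deg(Z_i)q^{\dim Z_i}$ points with coordinates in $k$. Therefore
$$\frac{q^r}{Nh^2}\le|Z(k)|\le m^\rho q^{r-\rho}\le\frac{q^r}{N^\rho},\qquad\text{so}\qquad \rho\le1+\frac{4g\log q}{\log N}\le5g\delta N.$$
Take $f\neq0$ on a component of codimension $\rho$. As $p\nmid m$, the Zariski tangent space at $f$ given by our equations is
$$\mathcal T=\{u\in\cL(D)\otimes\bar k: f^{m-1}u\in W\otimes\bar k\}.$$
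It has codimension at most $\rho$.

Fix $x_0\in X(k)$ and functions $t_1,t_2\in K$ with polar divisors $2gx_0$ and $(2g+1)x_0$. They generate $K$ over $k$. The space $\cL(D-(2g+1)x_0)\otimes\bar k$ has dimension at least $d-3g>2\rho$. So for each $i$ it contains some $u\ne0$ with $u,t_iu\in\mathcal T$. Then $t_i$ is the quotient of two elements $f^{m-1}t_iu$ and $f^{m-1}u$ of $W\otimes\bar k$, and the second has at most $2d$ distinct zeros outside $D$. Taking the corresponding quotient on $Y$, we obtain $t_i'\in\bar k(Y)$ with
$$\deg t_i'\le amd\le15Ag\delta q,\qquad t_i'(\varphi x)=t_i(x)\ \text{ for all but $3d$ points }x\in X(k).$$

For small $\delta$, more than $q/2$ points satisfy both equations. A function of degree less than $q/2$ that vanishes at their images is zero. Hence $t_i'$ equals its Galois conjugates and lies in $K'$. For the same reason $(t_1',t_2')$ satisfies the irreducible equation of $(t_1,t_2)$, which has degree at most $2g+1$ in each variable. Since $t_1'$ is not constant, we get a non-constant $k$-morphism $\pi\colon Y\to X$. It satisfies $\pi(\varphi x)=x$ apart from $6d+O_g(1)\le N$ points, where the second term accounts for singularities of the plane model.

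The genera are equal and at least $2$, so $\pi$ is purely inseparable, that is, $\pi^*K=K'^{p^j}$ for some $j$. The required isomorphism is $t\mapsto(\pi^*t)^{1/p^j}$.
\end{proof}

\section{Lifting a matching to cyclic extensions}\label{lifting}

In this and the next two sections, $\ell\ne p$ and $(\varphi,\psi)$ is a matching between $K$ and $K'$. A \emph{lift} to extensions $E/K$ and $E'/K'$ is a matching between $E$ and $E'$ whose bijection of places lies over $\varphi$. Put $\tilde\ell=\ell$ if $\ell$ is odd, and $\tilde\ell=4$ if $\ell=2$.

\begin{theorem}\label{lift}
\textup{(a)} The matching lifts to $K(\mu_{\tilde\ell})$ and $K'(\mu_{\tilde\ell})$.

\textup{(b)} If $\mu_{\tilde\ell}\subset K$ and $0\ne a\in\Ch(K)$, the matching lifts to the cyclic extensions $K_a$ and $K'_{\psi a}$ cut out by $a$ and $\psi a$.
\end{theorem}

We first reduce the proof to a statement about split places. A place of $E$ is called \emph{split} if it lies over a place of $K$ that splits completely.

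\begin{lemma}\label{crit}
Let $E/K$ and $E'/K'$ be as in Theorem \ref{lift}, and let $\cS,\cS'$ contain almost all split places of $E,E'$. Let $\xi\mapsto\xi'$ be an isomorphism $\Ch_\cS(E)\to\Ch_{\cS'}(E')$. Suppose that for each $\xi$ and almost all completely split $P$, the values of $\xi$ above $P$ and of $\xi'$ above $\varphi P$ agree as multisets. Then the matching lifts to $E$ and $E'$.
\end{lemma}

\begin{proof}
The places $P$ and $\varphi P$ decompose in the same way, so the constant fields of $E$ and $E'$ have the same size $q$.

\emph{The $L$-series agree.} Let $s,s'$ be the elements of order two of the Galois groups, if there are any. Call $\xi$ generic if $\xi$ and $\xi'$ are ramified and, when $s$ exists, so are $\xi+s\xi$ and $\xi'+s'\xi'$. For generic $\xi$, consider the coefficient
$$\sum_{\deg\fp\mid n}\deg\fp\cdot e(\xi,\fp)^{n/\deg\fp}$$
of $T^n/n$ in $\log L(\xi,T)$. The split places contribute the same for $\xi$ and $\xi'$, up to $O(1)$. Non-split places with $\deg\fp<n$, or with residue degree at least $3$ over $K$, contribute $O(q^{n/3})$. Almost all remaining places correspond to the places of norm $q^{n/2}$ of the fixed field of $s$ that are inert in $E$. There $\xi$ takes the value of its corestriction, which is ramified. Weil's bound for this corestriction and for its quadratic twist shows that they contribute $O(q^{n/4})$.

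Thus $L(\xi,T)/L(\xi',T)$ has no zero or pole on $|T|=q^{-1/2}$, and so equals $1$. The non-generic characters lie in finitely many subgroups of infinite index. Hence any $\xi$ can be made generic without changing the components of $\xi$ and $\xi'$ in degrees up to $n$. It follows that $L(\xi,T)=L(\xi',T)$ for all $\xi$.

Lemma \ref{fourier} now gives a bijection $\varphi_E$ of all places. By Chebotarev's theorem, $(\res\chi)'=\res\psi\chi$ whenever $\chi\in\Ch(K)$ and $\res\chi\in\Ch_\cS(E)$. If $P$ splits completely and $P_1\ne P$, then (D) gives such a $\chi$ with $\chi(P)=1$ and $\chi_{P_1}=0$. So $\varphi_E$ lies over $\varphi$ on split places.

\emph{Extension to all characters.} By Lemma \ref{tau}, we can choose roots of unity so that $\xi\mapsto\xi'$ preserves the orders of Kummer classes. Let $\xi\in\Ch(E)$ be arbitrary. Its divisor modulo $\ell$ is annihilated by all unramified characters. The same then holds for its image under $\varphi_E$, which is therefore the divisor of some $\xi'\in\Ch(E')$. For $\eta\in\Ch_{\cS\setminus\ram\xi}(E)$, reciprocity in $E$ and $E'$ gives
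$$\sum_\fp\ord_\fp(\eta)\,\xi(\fp)=\sum_\fp\ord_\fp(\xi)\,\eta(\fp)=\sum_\fp\ord_\fp(\eta)\,\xi'(\varphi_E\fp).$$
So on $\cS\setminus\ram\xi$ the function $\xi'\circ\varphi_E-\xi$ is an unramified character. There is a unique adjustment of $\xi'$ that makes it zero. We obtain a homomorphism $\Ch(E)\to\Ch(E')$, which is bijective by symmetry and again satisfies the hypothesis of the lemma.

Applying the first part to it, we get a matching with $(\res\chi)'=\res\psi\chi$ for all $\chi$. For $\fp\mid P$ and $P_1\ne P$, some $\chi$ is trivial at $P_1$ and non-trivial on $E_\fp$. Hence this matching is a lift.
\end{proof}

\section{Triple symbols}\label{triple}

In this section $\mu_\ell\subset K$. Fix a decomposition group at each place, and a primitive $\ell$-th root of unity. Let $\tau_P$ be a corresponding generator of tame inertia, so that $\alpha_P(\chi):=\chi(\tau_P)$ is the order of the Kummer class of $\chi$. By Lemma \ref{tau}, we can choose the root of unity in $K'$ so that $\psi_P$ preserves $\alpha_P$.

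The cup product gives a skew-symmetric pairing on $H_P$, normalized by $\langle\chi,\eta\rangle_P=\alpha_P(\chi)\eta(P)$ for unramified $\eta$. We have $\chi\cup\chi=\epsilon\cup\chi$, where $\epsilon$ is the character of $K(\sqrt{-1})$ if $\ell=2$, and $\epsilon=0$ otherwise. Hence $\psi_P$ preserves the pairing. By (D), for finite $S$ the image of $\Ch_S(K)$ in $\bigoplus_SH_P$ is its own orthogonal complement. In particular:
\begin{equation}\label{single}
\text{if $\Ch_S(K)$ vanishes at $P\notin S$, some $c$ with $\ram c=\{P\}$ is trivial on $S$.}
\end{equation}

Call two characters \emph{unlinked} if each is locally trivial wherever the other ramifies. Their cup product is then zero. If $x\cup y=0$, the pair $(x,y)$ has a \emph{primitive}, that is, a continuous $h\colon G_K\to\F_\ell$ with
$$h(gg')=h(g)+h(g')+x(g)y(g').$$
It is unique up to $\Ch(K)$, and it restricts to an element of $H_P$ if $x_P=0$ or $y_P=0$. Where $x$ and $y$ are unramified, we call $h$ unramified if $h(\tau_P)=0$. We use two facts about primitives.
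\begin{itemize}
\item If $S\supset\ram x\cup\ram y$ and no non-zero unramified character vanishes on $S$, then by (D) some primitive is unramified outside $S$.
\item If $x,y$ are independent, or if $\ell=2$ and $x=y\ne0$, then $h$ is non-zero on a commutator or a square, respectively. So at places with $x_P=y_P=0$, the value $h(P)$ can be prescribed independently of the values of finitely many characters.
\end{itemize}
If $c$ is unlinked from $x$ and from $y$, define
$$[x,y,c]=\sum_{P\in\ram c}\langle c,h\rangle_P-\sum_{P\notin\ram c}c(P)h(\tau_P).$$
By reciprocity this does not depend on $h$. It is linear in each argument.

\begin{lemma}\label{sym}
\textup{(i)} $[x,y,c]=-[y,x,c]$.

\textup{(ii)} Suppose that $y=x$ or that $y$ is unlinked from $x$. If $h$ is a primitive of $(c,x)$, then
$$[x,y,c]=\sum_{P\in\ram y}\langle y,h\rangle_P-\sum_{P\notin\ram y}y(P)h(\tau_P).$$
In particular, $[x,y,c]=[c,x,y]$ for pairwise unlinked characters.

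\textup{(iii)} If $\ell=2$ and $x,y$ are unlinked with $x\cup x=y\cup y=0$, then $[x,x,y]+[y,y,x]=[\epsilon,y,x]$.
\end{lemma}

\begin{proof}
Write $h_{xy}$ for a primitive of $(x,y)$. Then $xy-h_{xy}$ is a primitive of $(y,x)$, which gives (i).

For (ii), sum the local invariants of the $2$-cocycle $h\cup y+c\cup h_{xy}$. The invariant is $\langle c,h_{xy}\rangle_P$ on $\ram c$, and $-\langle y,h\rangle_P$ on $\ram x\cup\ram y$. Elsewhere, each primitive is locally an unramified primitive plus a character. As unramified $2$-cocycles are trivial, the invariant there is $h(\tau_P)y(P)-c(P)h_{xy}(\tau_P)$.

For (iii), regard $x,y$ as functions to $\{0,1\}\subset\Z/4$, and put $h=h_{yy}+h_{\epsilon y}$. Then $x+2h_{xx}$ is a cocycle with values in $\Z/4$, and $y+2h$ is a cocycle with values in $\mu_4$. Their cup product has invariant $\langle y,h_{xx}\rangle_P$ on $\ram y$, invariant $\langle x,h\rangle_P$ on $\ram x$, and invariant $h_{xx}(\tau_P)y(P)+h(\tau_P)x(P)$ elsewhere. These sum to zero.
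\end{proof}

Given a line in $H_P$ for each $P$ in a finite set $S$, the \emph{Selmer group} consists of the elements of $\Ch_S(K)$ whose components lie in these lines. The dual Selmer group is defined by the orthogonal lines. It has the same dimension, because the image of $\Ch_S(K)$ is its own orthogonal complement. Write $\Sel(\chi)$ for the Selmer group of the lines $\F_\ell\chi_P$, $P\in\ram\chi$. The next lemma is a form of R\'edei's criterion for the $8$-rank of a class group.

\begin{lemma}\label{redei}
Let $a,b,c$ be ramified and pairwise unlinked, with $a\cup a=b\cup b=0$. Suppose that $\Sel(a+b+c)$ is spanned by $a,b,c$. Then the matrix
$$\begin{pmatrix}[a,a,b]+[a,a,c]&[a,b,c]-[b,b,a]\\ -[a,b,c]-[a,a,b]&[b,b,a]+[b,b,c]\end{pmatrix}$$
is singular if and only if the corresponding matrix for $\psi a,\psi b,\psi c$ is singular. The same holds with $b$ omitted throughout, for the $1\times1$ matrix $[a,a,c]$.
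\end{lemma}

\begin{proof}
Put $\chi=a+b+c$, $S=\ram\chi$ and $E=K_\chi$. Let $C$ be the $\ell$-part of $\Pic E/\Pic K$. It is a module over $O=\Z_\ell[\zeta]$, where $\zeta$ is a primitive $\ell$-th root of unity acting as the generator $\sigma$ with $\chi(\sigma)=1$. Put $\lambda=\zeta-1$, and let $\fp_P$ be the place above $P\in S$.

If $f\in E^*$ has a $\sigma$-invariant divisor, then $\sigma f/f\in\mu_\ell$, so $f$ is an element of $K$ times a power of a Kummer generator. This has two consequences. First, the only relations modulo $\ell$ between the $\fp_P$ in $C$ are the multiples of $\sum\alpha_P(\chi)\fp_P$. Second, $\Pic K$ injects into $\Pic E$, so $|C|$ is the $\ell$-part of $\ell\prod_{j\ne0}L(j\chi,1)$. This number is preserved by $\psi$.

The group $\Hom_O(C,O/\lambda)$ consists of the invariant unramified characters of $E$ with trivial corestriction, so it is $\Ch_S(K)/\langle\chi\rangle$. By the assumption on $\Sel(\chi)$, no non-zero unramified character vanishes on $S$. Hence this group has dimension $|S|-1$, and the $\fp_P$ span $C[\lambda]$.

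Let $\sigma_P$ be a Frobenius element with $\chi(\sigma_P)=0$. A character $\eta\in\Ch_S(K)$ takes the value $\eta(\sigma_P)$ on $\fp_P$. So the kernels of the pairing between $\Hom_O(C,O/\lambda)$ and $C[\lambda]$ are $\Sel(\chi)/\langle\chi\rangle$ and $C[\lambda]\cap\lambda C$. Both have dimension two. By reciprocity, the second is spanned by the divisors $D_y=\sum\alpha_P(y)\fp_P$ for $y=a,b$. Thus $|C|=\ell^{|S|+1}|\lambda^2C|$, and the condition $\lambda^2C=0$ is preserved by $\psi$.

For $x=a,b$, let $h_x$ be a primitive of $(\chi-x,x)$ unramified outside $S$. Then $(\zeta^x-1)/\lambda+\lambda h_x$ is a cocycle with values in $O/\lambda^2$, for the action through $\zeta^\chi$. As $1+\zeta+\dots+\zeta^{\ell-1}=0$, its restriction to $G_E$ is unramified and vanishes on $\Pic K$. It therefore defines a lift $\tilde x\in\Hom_O(C,O/\lambda^2)$ of $x$.

An element $\lambda t\in C[\lambda]$ lies in $\lambda^2C$ exactly when $t\in C[\lambda]+\lambda C$. This means that $a(t)=b(t)=0$, or equivalently that $\tilde a$ and $\tilde b$ vanish on $\lambda t$. So $\lambda^2C=0$ if and only if the matrix
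$$\tilde x(D_y)/\lambda=\sum_P\alpha_P(y)h_x(\sigma_P)=\sum_{P\in\ram y}\langle y,h_x\rangle_P\qquad(x,y\in\{a,b\})$$
is non-singular. Take $h_a=h_{ba}+h_{ca}$ and $h_b=h_{ab}+h_{cb}$, with $h_{ba}=ab-h_{ab}$. Lemma \ref{sym} then gives the stated entries. If $b$ is omitted, the same proof applies with kernels of dimension one.
\end{proof}

\begin{proposition}\label{heis}
There is $\kappa\in\F_\ell^*$ with the following property. Let $a,b$ be unlinked, and suppose that $\epsilon=0$ or $a=\epsilon$. For each primitive $h$ of $(a,b)$ there is a primitive $h'$ of $(\psi a,\psi b)$ such that $h'(\varphi P)=\kappa h(P)$ for almost all $P$ with $a_P=b_P=0$.
\end{proposition}

\begin{proof}
It suffices to prove that
\begin{equation}\label{kappa}
[\psi a,\psi b,\psi c]=\kappa[a,b,c]\quad\text{for all ramified $c$ unlinked from $a$ and $b$.}
\end{equation}
Indeed, choose any $h'$, and let the finite set $S$ contain all the ramification on both sides. Consider a divisor supported outside $S$, on places with $a_P=b_P=0$. If it is annihilated by $\Ch_S(K)$, it equals $\alpha(c)$ for some $c$ trivial on $S$, and then \eqref{kappa} says that $h'\circ\varphi-\kappa h$ annihilates it. So on these places $h'\circ\varphi-\kappa h$ is a character, which we absorb into $h'$.

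\emph{Step 1.} Let $a,b$ be ramified, with $a\cup a=b\cup b=0$. Suppose that they are unlinked, or that $\ell=2$ and $b=a$. Call $c$ \emph{good} if Lemma \ref{redei} applies to it, with $b$ omitted in the second case. Assume that for good $c$,
\begin{equation}\label{zero}
[a,b,c]=0\ \Longrightarrow\ [\psi a,\psi b,\psi c]=0.
\end{equation}
We claim that \eqref{kappa} holds with some $\kappa=\kappa(a,b)\ne0$.

Let $U$ be the span of $a,b$, let $\mathcal P$ be the set of places where $U$ is locally trivial, and let $c_0$ be a ramified character unlinked from $a,b$. Start with the lines spanned by $U$ at the places of $\ram a\cup\ram b$. The Selmer group and its dual both contain $U$. If they are larger, choose an element of each outside $U$, and a place $P\in\mathcal P$ where both are non-zero and $c_0$ is trivial. Impose any ramified line at $P$. Reciprocity with the dual element shows that the new Selmer group is unramified at $P$. It is therefore the subgroup of the old one that vanishes at $P$.

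Repeating this, we obtain a finite set $S_1\subset\mathcal P$ and ramified $c_P\in H_P$, for $P\in S_1$, such that the Selmer group on $S=\ram a\cup\ram b\cup S_1$ is $U$. We may then take $h,h'$ unramified outside $S,\varphi S$.

Let $D=\sum n_PP$ be an $\F_\ell$-divisor with support $\Pi\subset\mathcal P\setminus S$. We can impose ramified lines on $\Pi$, one place at a time, so that the Selmer group remains $U$. Indeed, with no condition at the new place $P$, the Selmer group has an image of dimension at most one in $H_P$, and we choose a ramified line different from this image. Let $c_P$ be its generator with $\alpha_P(c_P)=n_P$. Choose a further place $P_0$ with
\begin{equation}\label{hub}
\eta(P_0)=-\sum_{P\in S_1\cup\Pi}\langle c_P,\eta\rangle_P\quad\text{for all }\eta\in\Ch_{S\cup\Pi}(K)\text{ and for }\eta=h.
\end{equation}
Then $P_0\in\mathcal P$. By duality there is $c\in\Ch_{S_1\cup\Pi\cup\{P_0\}}(K)$ that has the components $c_P$, is trivial on $\ram a\cup\ram b$, and has $\alpha_{P_0}(c)=1$. Subtracting a multiple of $c$ from an element of the Selmer group in Lemma \ref{redei} makes it unramified at $P_0$, hence puts it in $U$. So $c$ is good. Also $[a,b,c]=0$, and \eqref{zero} gives
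$$\sum_{P\in S_1}\langle\psi_Pc_P,h'\rangle_{\varphi P}+\sum_{P\in\Pi}n_Ph'(\varphi P)+h'(\varphi P_0)=0.$$

Suppose that $D$ is annihilated by $\Ch_S(K)$ and by $h$. Then the same $P_0$ satisfies \eqref{hub} for the zero divisor. Subtracting the two resulting identities gives $\sum n_Ph'(\varphi P)=0$. Hence $h'\circ\varphi=\kappa h+\eta$ on $\mathcal P\setminus S$, for some $\kappa\in\F_\ell$ and $\eta\in\Ch_S(K)$. Neither primitive agrees with a character at almost all of these places, so $\kappa$ is non-zero and independent of all choices. Evaluating on $\alpha(c_0)$ gives \eqref{kappa} for $c_0$.

\emph{Step 2: ramified $a,b$.} Let $\ell$ be odd. Symbols $[x,x,y]$ vanish, so the determinant in Lemma \ref{redei} is $[a,b,c]^2$, and \eqref{zero} holds. Given two pairs $(a,b)$ and $(a_1,b_1)$, use \eqref{single} to find a ramified $c$ with $[a,b,c]$ and $[a_1,b_1,c]$ both non-zero. Similarly find $d$ with $[c,a,d]$ and $[c,a_1,d]$ both non-zero. Cyclic symmetry gives
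$$\kappa(a,b)=\kappa(c,a)=\kappa(d,c)=\kappa(c,a_1)=\kappa(a_1,b_1).$$

Let $\ell=2$, so that $\kappa=1$. By Step 1 and the $1\times1$ case of Lemma \ref{redei}, $\psi$ preserves all symbols $[x,x,y]$ with $x,y$ ramified. If $\epsilon=0$, then $[a,a,b]=[b,b,a]$ by Lemma \ref{sym}(iii). The determinant in Lemma \ref{redei} is then $[a,b,c]$ plus a polynomial in preserved symbols, so \eqref{zero} holds.

\emph{Step 3: the remaining cases.} If $a=\epsilon\ne0$ and $b$ is ramified, then $[\epsilon,b,c]=[b,b,c]+[c,c,b]$ is preserved. To remove the assumptions on ramification, fix $c$. By \eqref{single}, choose ramified $a_1,b_1$ unlinked from each other and from $a,b,c$. Write $b=(b+b_1)-b_1$ and, if $\epsilon=0$, also $a=(a+a_1)-a_1$. Linearity now gives \eqref{kappa}.
\end{proof}

Fix $a\ne0$ as in the proposition. Put $E=K_a$, $a'=\kappa^{-1}\psi a$ and $E'=K'_{a'}$. Let $B$ be the vector space of pairs $(b,h)$, with $b$ unlinked from $a$ and $h$ a primitive of $(a,b)$. The restrictions $\xi=h|_{G_E}$ form a subgroup $\tilde V\subset\Ch(E)$ that contains $\res\Ch(K)$. For $\gamma\in G_E$ we have $h(g\gamma g^{-1})=h(\gamma)+a(g)b(\gamma)$. So the components of $\xi$ above a split place $P$ are
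\begin{equation}\label{affine}
h_P+ib_P\qquad(i\in\F_\ell).
\end{equation}
Define $B'$ and $\tilde V'$ in the same way from $a'$.

\begin{lemma}\label{partial}
There is an isomorphism $\tilde V\to\tilde V'$, $\xi\mapsto\xi'$, that preserves $L$-series. It is induced by a linear map $(b,h)\mapsto(\psi b,h')$ and satisfies $(\res\chi)'=\res\psi\chi$. For each $\xi$ and almost all $P$, the values of $\xi$ above $P$ and of $\xi'$ above $\varphi P$ agree as multisets.
\end{lemma}

\begin{proof}
For $v=(b,h)\in B$, let $\Gamma(v)$ be the set of $(\psi b,h')\in B'$ with $h'(\varphi P)=h(P)$ for almost all $P$ such that $a_P=b_P=0$. We work modulo $(0,a')$ and abbreviate $(0,\psi b)$ to $b$. By Proposition \ref{heis} and Chebotarev's theorem, $\Gamma(v)$ is a coset of $\langle b\rangle$, and $\Gamma(v_1\pm v_2)\subset\Gamma(v_1)\pm\Gamma(v_2)$. We need a linear choice of elements of these cosets.

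Fix $v_0$ with $b_0\notin\langle a\rangle$, and $\gamma_0\in\Gamma(v_0)$. If $a,b_0,b$ are independent, there is a unique $\gamma(v)\in\Gamma(v)$ with $\gamma_0+\gamma(v)\in\Gamma(v_0+v)$. Suppose that $a,b_0,b_1,b_2$ are independent. Then
$$\langle b_0+b_1,b_2\rangle\cap\langle b_0+b_2,b_1\rangle=\langle b_0+b_1+b_2\rangle,\qquad\langle b_1,b_2\rangle\cap\langle b_0,b_1+b_2\rangle=\langle b_1+b_2\rangle,$$
where brackets denote spans. The first identity shows that $\gamma_0+\gamma(v_1)+\gamma(v_2)\in\Gamma(v_0+v_1+v_2)$. The second then shows that $\gamma(v_1)+\gamma(v_2)\in\Gamma(v_1+v_2)$. Hence $\gamma(v_1+v_2)=\gamma(v_1)+\gamma(v_2)$. The space of characters $b$ has infinite dimension. So for any $v$, the element $\gamma(v+w)-\gamma(w)$ is the same for all sufficiently general $w$, is linear in $v$, and lies in $\Gamma(v)$. This linear map is onto $B'/\langle(0,a')\rangle$.

At almost all split $P$, the multisets agree by \eqref{affine}. At almost all inert $P$, the single value is $\binom\ell2a(P)b(P)$ on both sides. So $L(\xi,T)/L(\xi',T)$ has all its zeros and poles on $|T|=1$. An $L$-series has no zero on this circle, and a pole on it is accompanied by a pole with the same argument inside it. Hence the quotient is $1$. In particular $\xi=0$ if and only if $\xi'=0$, so the map descends to an isomorphism $\tilde V\to\tilde V'$.
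\end{proof}

\begin{proof}[Proof of Theorem \ref{lift} for $\ell=2$]
Part (a) is trivial if $\epsilon=0$, and otherwise is the case $a=\epsilon$. By Shapiro's lemma, every $\xi\in\Ch(E)$ is the restriction of a primitive of $(a,b)$, where $b$ is the corestriction of $\xi$. This $b$ is unramified at inert places. It is trivial on $\ram a$ exactly when $\xi$ is unramified above $\ram a$. Hence $\tilde V=\Ch_\cS(E)$, where $\cS$ consists of the places not above $\ram a$, and similarly for $\tilde V'$. Apply Lemmas \ref{partial} and \ref{crit}.
\end{proof}

\section{Leading terms of $L$-series}\label{leading}

Let $\ell$ be odd. The group $\tilde V$ is now much smaller than $\Ch(E)$, but we shall see that its $L$-series determine the other characters. We treat both parts of Theorem \ref{lift} together.

In the \emph{cyclic case}, $E$ and $E'$ are as above and $G=\F_\ell$. In the \emph{cyclotomic case}, $E=K[t]/(1+t+\dots+t^{\ell-1})$, with $t$ as the chosen root of unity, $E'$ is defined likewise, and $G=\F_\ell^*$. Then $E$ is a product of copies of $K(\mu_\ell)$, which we call its components. Places and characters are taken componentwise, and $L$-series are multiplied over the components. The degree $d_\fp$ of a place is taken over the constant field of its component.

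A \emph{fibre} is the set of places above a completely split place of $K$. It is a $G$-torsor, and we label it by $i\in G$. A fibre and its places are called \emph{big} if $\ell\mid d_\fp$, and \emph{small} otherwise.

\begin{lemma}\label{V}
The fibres of $E$ and $E'$ can be identified over $\varphi$, together with the groups $H_\fp$, preserving $\alpha_\fp$ and the values of unramified characters. Moreover, there are $G$-stable subgroups $V_0\subset V\subset\Ch(E)$ and a homomorphism $V\to\Ch(E')$, $\eta\mapsto\eta'$, with the following properties.
\begin{enumerate}
\item[(i)] The characters $\eta$ and $\eta'$ ramify only in fibres, have the same local components there, and have the same $L$-series.
\item[(ii)] On the fibre above $P$, the local components of $\eta\in V$ are $x+iy$ with $x,y\in H_P$. They can be prescribed on finitely many fibres, with all other ramification small. The resulting functions $\alpha(\eta)$ on a fibre form a translation-invariant space $\mathcal A$ of functions on $G$, the same for all fibres, spanned by $1$ and an injective function.
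\item[(iii)] The conjugates of $\eta\in V_0$ are multiples of $\eta$, and $\alpha(\eta)$ is constant on fibres. The local component of $\eta\in V_0$ can be prescribed at one place in each of finitely many fibres, with all other ramification small. If these fibres are big, the other ramification can be taken big instead.
\end{enumerate}
\end{lemma}

\begin{proof}
A character or Kummer class of $K$ that is trivial below almost all small fibres becomes trivial over $E$, because the elements of non-zero degree generate the Galois group of each component. One that is trivial below almost all big fibres is trivial below all of them. These two remarks control the obstructions in (D).

\emph{Cyclic case.} Let $V$ consist of the elements of $\tilde V$ that ramify only in fibres. Let $V_0$ consist of the restrictions of characters of $K$ that ramify only at split places. The only possible obstruction to small ramification is the class $a$, which is trivial at split places. This gives (iii), and a character $b$ unlinked from $a$ with the components required in (ii).

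We must still correct a primitive $h$ of $(a,b)$ by a character. Ramification of $h$ on $\ram a$ disappears over $E$, so there is no obstruction if $a$ is ramified. If $a$ is unramified, the obstruction is $\sum a(P)h(\tau_P)=-[a,b,a]=-[a,a,b]=0$. This proves (ii), with $\mathcal A$ spanned by $1$ and $i$.

For (i), let $\xi\in\tilde V$ and let $P$ be split. Twist $\xi$ by characters of $K$ that take arbitrary values at $P$ and are trivial at the finitely many other places where there is ramification or where the multisets in Lemma \ref{partial} differ. The $L$-series remain equal. So the quotient of the Euler factors above $P$ and $\varphi P$ does not depend on the twist, and its first coefficient gives
$$\sum_{\fp\mid P}e(\xi,\fp)=\sum_{\fp'\mid\varphi P}e(\xi',\fp').$$
In particular, if $\xi$ is trivial on the fibre, then so is $\xi'$. Identify $H_P$ with $H_{\varphi P}$. By \eqref{affine}, the components of $\xi'$ are $h_P+\Delta(b_P)+ib_P$ for an endomorphism $\Delta$ of $H_P$. Taking $h_P=0$ and $b_P$ ramified, the displayed identity shows that $\Delta(b_P)\in\F_\ell b_P$. There are $\ell\ge3$ ramified lines, so $\Delta$ is a scalar. We remove it by shifting the labels above $\varphi P$. Finally, if $\eta\in V$, then $\eta'$ has no ramification outside the fibres, since the two conductors have equal degree.

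\emph{Cyclotomic case.} Let $V_0$ consist of the Kummer characters of those $f\in K^*$ whose order is divisible by $\ell$ at all places that do not split completely. Put $V=\res\Ch(K)\oplus V_0$, and define $\eta'$ by $\psi$ and \eqref{kummer}.

The fibre above $P$ is the set of primitive $\ell$-th roots of unity in $K_P$. The Hilbert symbol identifies $\bigwedge^2(K_P^*/\ell)$ with $\mu_\ell(K_P)$. So the local isomorphism at $P$ induces a bijection of fibres, under which $\eta$ and $\eta'$ have the same components. It preserves $\alpha$, because \eqref{kummer} preserves orders. At any other place $P$, all characters of $K$ are unramified and every such $f$ is a local $\ell$-th power, so the Euler factors agree there too. This proves (i).

With suitable labels, the Kummer character of $f$ has components $iy$, and $\mathcal A$ is spanned by $1$ and $1/i$. Restriction from $K$ to $E$ is injective, so (D) gives the rest of (ii) and (iii).
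\end{proof}

Choose Frobenius elements $\sigma_\fp$, compatibly on both sides, and put $\beta_\fp(\xi)=\xi(\sigma_\fp)$. Then $\langle\xi,\eta\rangle_\fp=\alpha_\fp(\xi)\beta_\fp(\eta)-\beta_\fp(\xi)\alpha_\fp(\eta)$. The next lemma concerns a single component $F$.

\begin{lemma}\label{det}
Let $P_1,P_2$ be two places of $F$, and $\Sigma$ a finite set of other places. Suppose that no non-zero element of $\Ch_{\{P_2\}}(F)$ vanishes on $\Sigma\cup\{P_1\}$. Then
$$\cE=\{\xi\in\Ch_{\Sigma\cup\{P_1\}}(F):\xi(P_2)=0\}$$
has dimension $|\Sigma|$. Let $(R,\fm)$ be a finite commutative local $\F_\ell$-algebra with residue field $\F_\ell$, and let $\Psi\colon G_F\to1+\fm$ be a character unramified outside $\Sigma$. Then the Euler product of $\Psi$ over the places outside $\Sigma\cup\{P_1,P_2\}$ is a polynomial in $T$. Its value at $T=1$ is a unit times
$$\det\bigl((\Psi(\sigma_\fp)-1)x_\fp-(\Psi(\tau_\fp)-1)y_\fp\bigr)_{\fp\in\Sigma},$$
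where $x_\fp,y_\fp\in R\otimes\cE^\vee$ are lifts of the linear forms $\alpha_\fp,\beta_\fp$.
\end{lemma}

\begin{proof}
Let $U$ be the complement of $\Sigma\cup\{P_1,P_2\}$ in the curve. Extend the rank one sheaf of $\Psi^{-1}$ on $U$ by zero over $\Sigma\cup\{P_1\}$, and by derived direct image over $P_2$. Modulo $\fm$, the geometric cohomology is concentrated in degree one. So the geometric cohomology itself is a free $R$-module $H$ in degree one.

By the trace formula with torsion coefficients \cite[Fonctions $L$ mod $\ell^n$, Th.\ 2.2]{SGA}, the Euler product of this complex is $\det(1-T\,\mathrm{Frob}\mid H)$. The factors of its two stalks at $P_2$ cancel, since $\mu_\ell\subset F$ and $\ell R=0$. Its arithmetic cohomology is computed by the complex $C=[1-\mathrm{Frob}\colon H\to H]$ in degrees $1$ and $2$.

Put $n=|\Sigma|$ and $\bar C=C\otimes_R\F_\ell$. Consider the triangle
$$\bigoplus_{\fp\in\Sigma\cup\{P_1\}}R\Gamma(F_\fp,\Psi^{-1})[-1]\longrightarrow C\longrightarrow R\Gamma(U,\Psi^{-1}).$$
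By hypothesis, $H^1(U,\F_\ell)$ injects into $\bigoplus_{\Sigma\cup\{P_1\}}H_\fp$. It has dimension $n+2$, and by (D) the cokernel is $\cE^\vee$, of dimension $n$. The long exact sequence shows that $\bigoplus_\Sigma H^0(F_\fp,\F_\ell)\to H^1(\bar C)$ is an isomorphism. So $H^2(\bar C)$ also has dimension $n$, and equals $\cE^\vee$. Splitting off an acyclic complex, we replace $C$ by $[R^n\to R^n]$ with zero differential modulo $\fm$. This changes its determinant by a unit.

The maximal pro-$\ell$ quotient of the local Galois group at $\fp$ has generators $\sigma_\fp,\tau_\fp$ and one relation. So the local cohomology is computed by a complex $R\to R^2\to R$, whose first map is $(\Psi(\sigma_\fp)-1,\Psi(\tau_\fp)-1)$ up to units congruent to $-1$. Represent the map from the sum of these complexes over $\Sigma$ to $C[1]$ by a chain map. In degree $0$ it is an isomorphism, by Nakayama's lemma. In degree $1$ it reduces to $\eta\mapsto\pm\langle\eta,\cdot\rangle_\fp$. Commutation with the differentials gives the formula.
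\end{proof}

We now introduce a matrix that encodes the characters of $E$. There is a finite set $J_0$ of big places, in distinct fibres, such that every $\xi\in\Ch_{J_0}(E)$ with $\beta_\fp(\xi)=0$ on $J_0$ is constant. To construct it, repeatedly add a big place at which a non-constant such $\xi$ is non-zero. By reciprocity, each addition lowers the dimension of the space of these $\xi$.

Reserve two small fibres. In each component of $E$ and of $E'$, choose a place $P_1$ in the first and a place $P_2$ in the second. Let $\mathcal B$ consist of $J_0$ and the big places outside the fibres that meet $J_0$. Let $\mathcal C$ be the set of small places outside the reserved fibres. Use the symplectic coordinates
$$(u_\fp,v_\fp)=(\beta_\fp,-\alpha_\fp)\ \text{ on }J_0,\qquad (u_\fp,v_\fp)=(\alpha_\fp,\beta_\fp)\ \text{ elsewhere.}$$
On each component, the divisor $\alpha(\xi)$ of a character has degree zero modulo $\ell$. It follows that Lemma \ref{det} applies when $\Sigma\supset J_0$, and that the $u_\fp$ are then coordinates on $\cE$. So for $\fp\ne P_1,P_2$ there is a unique character $\xi_\fp$, trivial at the places $P_2$, with $u_\fq(\xi_\fp)=\delta_{\fp\fq}$ for all $\fq\ne P_1$. Put
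$$M_{\fp\fq}=v_\fq(\xi_\fp).$$
This vanishes if $\fp,\fq$ lie in different components. By reciprocity, $M$ is symmetric on $\mathcal B$, and for $Q\in\mathcal B$ and $\fp\in\mathcal C$ in the same component,
\begin{equation}\label{asym}
M_{\fp Q}=M_{Q\fp}-\xi_Q(P_1)\,d_\fp/d_{P_1}.
\end{equation}
Reciprocity also shows that, for a big place $Q$ in a new fibre, $v_\fp(\xi_Q)$ is the value at $Q$ of the analogue of $\xi_\fp$ with $P_1$ and $P_2$ interchanged. These analogues are independent modulo constant characters. Chebotarev's theorem therefore gives:

\medskip\noindent\textbf{(G)} In a given component, finitely many of the numbers $v_\fp(\xi_Q)$, $\fp\ne P_2$, can be prescribed freely by choosing a big place $Q$, and infinitely many $Q$ will do.

\medskip
A \emph{test character} is an element of $V$ that ramifies only at small places and is trivial on the reserved fibres and on the fibres that meet $J_0$. A place $Q\in\mathcal B$ is \emph{admissible} for a test character if that character is trivial on the fibre of $Q$.

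\begin{lemma}\label{minors}
The set $J_0$ has the same property for $E'$, so that $\xi'_\fp$ and $M'$ are defined. Let $\eta_1,\dots,\eta_r$ be test characters, and put $\eta=\sum\varepsilon_j\eta_j$ with $\varepsilon_j^2=0$. Let $W$ be the diagonal matrix with entries $\alpha_\fp(\eta)/(d_\fp+\beta_\fp(\eta))$ on $\mathcal C$ and zero elsewhere. Let $J\subset\mathcal B$ be a finite set of places in distinct fibres, admissible for all $\eta_j$. Then
$$M+MWM+MWMWM+\cdots$$
has the same principal minor on $J$ as the corresponding matrix built from $M'$.
\end{lemma}

\begin{proof}
For each $\fp\in J_0\cup J$, with label $i_0$, choose $|G|$ auxiliary elements of $V$ as follows. The first has $(\alpha_\fp,\beta_\fp)=(1,0)$. The others are unramified on the fibre of $\fp$, with values $i-i_0$. All are trivial on the reserved fibres and on the other fibres that meet $J_0\cup J$, and their remaining ramification is small.

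Give each auxiliary or test character $\omega$ in this list its own variable $\varepsilon_\omega$ of square zero. Put
$$\Psi=(1+z)^{\deg}\prod_\omega(1+\varepsilon_\omega\omega),$$
where $z^{\ell^n}=0$ for a large $n$. Let $\Sigma$, together with the places $P_1,P_2$, be the union of the fibres that meet $J_0\cup J$ and of finitely many small fibres. Take enough of these to contain all the ramification and to make Lemma \ref{det} applicable to every component of $E$ and $E'$.

The Euler product of $\Psi$ is a specialization of an Euler product over the integral group ring of an elementary abelian $\ell$-group. The latter is determined by its images under complex characters. So by Lemma \ref{V}(i), the Euler product of $\Psi$ is the same for $E$ and $E'$.

Give $z$ and the $\varepsilon_j$ weight one. Give an auxiliary variable the weight $e_\fp\ge\ell$, where $e_\fp$ is the $\ell$-part of the degree of its fibre. The row of $\fp$ in Lemma \ref{det} has no terms of weight less than $e_\fp$. Its part of weight $e_\fp$ is
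$$\Bigl(\frac{d_\fp}{e_\fp}z^{e_\fp}+\sum_\omega\varepsilon_\omega\beta_\fp(\omega)\Bigr)\alpha_\fp-\Bigl(\sum_\omega\varepsilon_\omega\alpha_\fp(\omega)\Bigr)\beta_\fp.$$
Here $\omega$ runs over the test characters if $\fp$ is small, and over the auxiliary characters of its fibre if $\fp$ is big. So the determinants of these rows for $E$ and for $E'$ agree up to a single factor in $\F_\ell^*$.

For the fibre of $\fp\in J_0\cup J$ we have two options. If we set its variables equal to zero, all its rows become multiples of the forms $\alpha$. If instead we take the coefficient of the product of its variables, the unramified auxiliary characters must occupy the rows $i\ne i_0$. We then get $\beta_\fp$ in the row of $\fp$ and $\alpha$ in the others, with the non-zero factor $\pm(|G|-1)!\prod_{i\ne i_0}(i-i_0)$.

Take the second option exactly on the symmetric difference of $J_0$ and $J$, and put $z=1$. Up to units common to both sides, the rows become $v_\fp$ on $J$ and $u_\fp-W_{\fp\fp}v_\fp$ elsewhere. We can do the same with $\emptyset$ in place of $J$. Setting $\varepsilon_j=0$ in the latter determinant shows that the $u_\fp$ are also coordinates for $E'$, which is the first assertion. The quotient of the two determinants is the stated minor, by Schur's complement formula.
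\end{proof}

\begin{proof}[Proof of Theorem \ref{lift} for odd $\ell$]
We compare $M$ and $M'$ in three steps.

\emph{Step 1: two big places.} Join two places of $\mathcal B$ by an edge if they lie in different fibres and $M_{\fp\fq}\ne0$. Apply Lemma \ref{minors} without test characters. The minors of sizes one and two show that $M'_{\fp\fp}=M_{\fp\fp}$, and that $M'_{\fp\fq}=\pm M_{\fp\fq}$ for places in different fibres. Since $\ell$ is odd, the minors of size three show that the signs have product $1$ around each triangle.

By (G), any finite set of places in one component has a common neighbour. So the connected components of the graph correspond both to the components of $E$ and to those of $E'$. Moreover, the signs have product $1$ around every cycle. Thus $M'_{\fp\fq}=s_\fp s_\fq M_{\fp\fq}$ for places in different fibres, with $s_\fp=\pm1$.

Let $\fp,\fq$ lie in one component and in different fibres. Take $\eta\in V_0$, ramified only in $\mathcal B\setminus J_0$, with $u_\fp(\eta)$ and $u_\fq(\eta)$ non-zero. Modulo constants, $\eta=\sum u_{\mathfrak r}(\eta)\xi_{\mathfrak r}$, and likewise for $\eta'$. So for almost all big $Q$, the equality $\eta(Q)=\eta'(Q)$ reads
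$$\sum_{\mathfrak r}u_{\mathfrak r}(\eta)M_{\mathfrak rQ}=s_Q\sum_{\mathfrak r}s_{\mathfrak r}u_{\mathfrak r}(\eta)M_{\mathfrak rQ}.$$
By (G), we can make the terms on the left equal to $1$ at $\fp$, to $-1$ at $\fq$, and to $0$ elsewhere. Hence $s_\fp=s_\fq$. So $M'_{\fp\fq}=M_{\fp\fq}$ for all $\fp,\fq\in\mathcal B$ in different fibres.

\emph{Step 2: a big and a small place.} For $Q\in\mathcal B$, let $c_Q$ and $c'_Q$ be the functions $\fp\mapsto M_{Q\fp}$ and $\fp\mapsto M'_{Q\fp}$ on $\mathcal C$. Let $\eta$ be a test character and $\alpha=\alpha(\eta)$. For $(c,c')=(c_Q,c'_Q)$, reciprocity gives
\begin{equation}\label{lin}
\sum_\fp\alpha_\fp c(\fp)=\sum_\fp\alpha_\fp c'(\fp),
\end{equation}
both sides being $v_Q(\eta)$. Applying this to the conjugates of $\eta$, we see that $Q$ is admissible exactly when $c_Q$ is orthogonal to all $G$-translates of $\alpha$.

Let $Q,Q_1$ be admissible places in different fibres, with pairs $(c,c')$ and $(c_1,c_1')$. We claim that
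\begin{equation}\label{bil}
\sum_\fp\alpha_\fp c(\fp)c_1(\fp)/d_\fp=\sum_\fp\alpha_\fp c'(\fp)c'_1(\fp)/d_\fp.
\end{equation}
By \eqref{asym} and admissibility, the two sides are the coefficients of $\varepsilon$ in the $(Q,Q_1)$ entries of the matrices in Lemma \ref{minors}, for $r=1$. The minors of sizes one and two give \eqref{bil} if $M_{QQ_1}\ne0$. For other pairs in one component, use the minor of size three with an admissible common neighbour, which exists by (G). For different components both sides vanish.

Let $\mathcal R$ be the set of pointwise limits of sequences $(c_Q,c'_Q)$, where the $Q$ lie in one component and in distinct fibres. By (G) and compactness, every function supported on one component of $E$ is the first entry of a pair in $\mathcal R$. Likewise, every function supported on one component of $E'$ is a second entry. Formula \eqref{lin} holds on $\mathcal R$. Formula \eqref{bil} holds with one or both pairs in $\mathcal R$, provided that $c$ and $c_1$ are orthogonal to the translates of $\alpha$. Neither formula is affected if a constant character of $E'$ is subtracted from $c'$.

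Let $\fp,\fq\in\mathcal C$ lie in different fibres and in one component of $E$. Take $(c,c')\in\mathcal R$ with $c=\delta_\fp-\delta_\fq$, a difference of indicator functions. We show that $c'-c$ is a constant character of $E'$.

First apply \eqref{bil} with $\eta\in V_0$ unramified on these two fibres. The left side is zero, and $c_1'$ can be any function on a component of $E'$ that is orthogonal to $\alpha$. So $c'/d$ is constant on the part of $\ram\eta$ in each component of $E'$. Varying $\eta$, we find that $c'$ is a constant character plus a function $f$ supported on the two fibres.

Next let $\fp_1\ne\fp$ lie in the fibre of $\fp$. Choose $\fq_1$ in a third fibre and in the same component of $E'$ as $\fp_1$. Take $(c_1,c_1')\in\mathcal R$ with $c_1'=\delta_{\fp_1}-\delta_{\fq_1}$. By Lemma \ref{V}(ii), there is a test character with
$$\alpha_\fp=0\ne\alpha_{\fp_1},\qquad\alpha_{g\fq}=\alpha_{g\fp},\qquad\alpha_{g\fq_1}=\alpha_{g\fp_1}\qquad(g\in G).$$
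Its translates are orthogonal to $c$ and $c_1'$, hence to $c_1$ by \eqref{lin}. Now \eqref{bil} reads $0=\alpha_{\fp_1}f(\fp_1)/d_{\fp_1}$. The same argument applies to the fibre of $\fq$. So $f$ is supported on $\{\fp,\fq\}$, and \eqref{lin} gives $f=c$, as claimed.

The function $c'$ is supported on the component of $E'$ that corresponds to the component of $\fp$ and $\fq$. It follows that $\fp,\fq$ lie in this component of $E'$. Thus the components of $E$ and $E'$ also correspond on $\mathcal C$.

Now let $Q\in\mathcal B$. Choose a test character in $V_0$ for which $Q$ is admissible, with $\alpha=1$ on the fibres of $\fp$ and $\fq$. Apply \eqref{bil} to $(c,c')$ and $(c_Q,c'_Q)$. It shows that $(c_Q-c'_Q)/d$ takes the same value at $\fp$ and $\fq$. So $\xi_Q$ and $\xi'_Q$ differ by a constant character on $\mathcal C$.

The reserved fibres were arbitrary, and changing them changes $\xi_Q$ and $\xi'_Q$ only by constant characters. Hence both conclusions hold on all small places. We may therefore choose the same places $P_1,P_2$ on both sides. Then $\xi_Q$ and $\xi'_Q$ agree on all small places. By \eqref{asym}, $M=M'$ on $\mathcal B\times\mathcal C$ and on $\mathcal C\times\mathcal B$.

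\emph{Step 3: two small places.} Let $D_1,D_2$ be $\F_\ell$-divisors of degree zero on one component, supported in $\mathcal C$ and meeting no common fibre. Extend $M$ bilinearly to divisors. By reciprocity, $M(D_1,D_2)=M(D_2,D_1)$, and likewise for $M'$.

Choose test characters $\eta_1,\eta_2\in V_0$ whose sets of ramified places are disjoint and contain the supports of $D_1,D_2$, respectively. By (G), choose $Q$ with $\xi_Q(P_1)=0$ and $\alpha(\eta_j)c_Q/d=D_j$ for $j=1,2$. It is admissible, because $D_j$ has degree zero. In Lemma \ref{minors} with $J=\{Q\}$, the coefficient of $\varepsilon_1\varepsilon_2$ is $2M(D_1,D_2)$ plus terms that were compared in Step 2. Hence $M(D_1,D_2)=M'(D_1,D_2)$.

To conclude, let $F,F'$ be corresponding components, and let $\cS$ be the set of their places in $\mathcal B\cup\mathcal C$. Then $\Ch_\cS(F)$ is the direct sum of $\langle\deg\rangle$ and the space of characters $\xi_D=\sum n_\fp\xi_\fp$, where $D=\sum n_\fp\fp$ has degree zero and support in $\cS$. The same holds for $F'$.

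By the three steps, $\xi_D$ and $\xi'_D$ agree at almost all big places, and differ by a fixed multiple of $\deg$ at almost all small places. This multiple is linear in $D$. Correcting by it, we get an isomorphism $\Ch_\cS(F)\to\Ch_\cS(F')$ that satisfies the hypothesis of Lemma \ref{crit}.
\end{proof}

\section{Proof of Theorem \ref{main}}

It suffices to find an isomorphism of fields that induces $\varphi$, since it then induces $\psi$ by Chebotarev's theorem. We use the following remark. If $f$ is non-constant and an automorphism fixes the divisors of $f$ and $f+1$, then it multiplies each of them by a constant, so it fixes $f$. In particular, the isomorphism is unique.

\begin{lemma}\label{power}
Suppose that $\ell\ne p$ and $\mu_{\tilde\ell}\subset K$. Given a matching between $K$ and $K'$, there is a homomorphism $\Psi\mapsto\Psi'$ between their groups of characters of $\ell$-power order with the following property: $\Psi$ is unramified at $P$ if and only if $\Psi'$ is unramified at $\varphi P$, and then $\Psi(P)=\Psi'(\varphi P)$.
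\end{lemma}

\begin{proof}
Exhaust the maximal abelian pro-$\ell$ extension of $K$ by a tower of steps of degree $\ell$, and lift the matching along it by Theorem \ref{lift}(b). Let $E,E'$ be a pair of fields in the two towers. An unramified place of $K'$ that has a place of residue degree one above it splits completely in $E'$, because this is so for $E/K$. Hence $E'/K'$ is Galois.

We compare the Galois groups by an argument in the spirit of \cite{Uchida}. An element of $\Gal(E/K)$ is transported to a matching $(\pi,\rho)$ of $E'$ with itself, where $\pi$ lies over the identity of $K'$. For $\xi\in\Ch(E')$, the complex representations of $G_{K'}$ induced from $\xi$ and $\rho\xi$ have the same trace at almost all Frobenius elements. So $\rho\xi$ is a Galois conjugate of $\xi$.

Given split places $\fq_1,\fq_2$ above different places of $K'$, choose $\xi$ with value $1$ at both and value $0$ at all their other conjugates. We find that a single $\gamma\in\Gal(E'/K')$ satisfies $\pi\fq_i=\gamma\fq_i$ for $i=1,2$. Hence $\pi=\gamma$ on all split places, for a fixed $\gamma$. Then $\rho=\gamma$, and so $\pi=\gamma$ everywhere.

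We obtain an isomorphism $\Gal(E/K)\to\Gal(E'/K')$ that maps the decomposition group of $P$ onto that of $\varphi P$. Let $\iota$ be the limit of these isomorphisms. The constant $\Z_\ell$-extensions correspond under $\iota$, because their layers are determined by the places that split in them. After multiplying $\iota$ by a unit of $\Z_\ell$, we may assume that it commutes with the degree maps to $\Z_\ell$. In the decomposition group of $P$, the inertia group and the Frobenius coset consist of the elements of degree $0$ and $\deg P$, respectively. So $\Psi'=\Psi\circ\iota^{-1}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\ell\ne p$]
By Theorem \ref{lift}, the matching lifts to $E=K_\chi(\mu_{\tilde\ell})$ and a field $E'$. We choose $\chi$ so ramified that $E$ has genus at least two. Let $q_0$ be the size of the constant field of $E$. For $N=\ell^j$, lift further to the constant extensions $E_N,E'_N$ of degree $N$, with bijection of places $\varphi_N$. As in the last proof, $E'_N/K'$ is Galois.

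The constant fields now have $q=q_0^N$ elements, and $N\mid q-1$. Identify them. Lemmas \ref{power} and \ref{tau} give a homomorphism $E_N^*\to E_N'^*/N$ that preserves $N$-th power residue symbols and multiplies divisors by some $\tau\in(\Z/N)^*$. By changing the identification of the constant fields, we can multiply $\tau$ by any power of $p$. Since $p$ generates an open subgroup of $\Z_\ell^*$ topologically, we may assume that $\tau$ is represented by a positive integer bounded in terms of $p$ and $\ell$.

We have $\log q=N\log q_0=o(N\log N)$. So for large $N$, Theorem \ref{rigid} gives an isomorphism $\theta_N\colon E_N\to E_N'$ that induces $\varphi_N$ on all but $N$ rational points.

Let $\xi\in\Ch(E)$ correspond to $\xi'\in\Ch(E')$. The character $\theta_N(\res\xi)-\res\xi'$ has a conductor of bounded degree and vanishes at all but $O(N)$ rational points. By Weil's bound, it is zero for large $N$. Each place of $E$ is the only common ramified place of two characters. Hence, for any given place $P$ of $K$ and all large $N$, the map $\theta_N$ sends the places above $P$ onto the places above $\varphi P$.

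Let $f\in K$ be non-constant. For large $N$, it follows that the divisors of $\theta_Nf$ and $\theta_Nf+1$ are invariant under $\Gal(E'_N/K')$. By the remark above, $\theta_Nf\in K'$. Applying this to finitely many generators of $K$ gives $\theta_NK\subset K'$, and equality holds because $[E_N:K]=[E'_N:K']$.

So for every finite set of places, some isomorphism $K\to K'$ induces $\varphi$ on that set. There are only finitely many isomorphisms $K\to K'$, so one of them induces $\varphi$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\ell=p$]
We first show that $\psi_P$ preserves conductors. Let $\Delta_P(\chi)$ be $\deg P$ times the difference between the conductor exponents of $\chi$ at $P$ and of $\psi\chi$ at $\varphi P$. It depends only on the restriction of $\chi$ to inertia at $P$. Since the $L$-series have equal degrees, $\sum_P\Delta_P(\chi)=0$.

Fix an element of $H_P$ and distinct places $Q_1,\dots,Q_p\ne P$. By (D), there are $\chi_i\in\Ch_{\{P,Q_i\}}(K)$ with this component at $P$. Then $\Delta_P(\chi_1)+\Delta_{Q_i}(\chi_i)=0$ for each $i$. The sum of the $\chi_i$ is unramified at $P$, so $\sum_i\Delta_{Q_i}(\chi_i)=0$. Hence $\Delta_P(\chi_1)=0$.

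By duality, the local isomorphisms preserve the images of the higher unit groups in $K_P^*/p$. Identify $K^*/p$ with the group of logarithmic differentials by $f\mapsto df/f$. For $n\ge1$, the class of $f$ lies in the image of the $n$-th unit group exactly when $\ord_P(df/f)\ge n-1$, and in all cases $\ord_P(df/f)\ge-1$. So \eqref{kummer} becomes an additive isomorphism $\omega\mapsto\omega'$ of logarithmic differentials with $\dv\omega'=\varphi(\dv\omega)$.

Let $h\in K\setminus K^p$ and put $f=h/(h-1)$. Then $h=\omega_1/\omega_0$, where $\omega_0=df/f$ and $\omega_1=d(1-f)/(1-f)$. As $1-h=(\omega_0-\omega_1)/\omega_0$, the function $h'=\omega_1'/\omega_0'$ satisfies
\begin{equation}\label{sharp}
\dv h'=\varphi(\dv h),\qquad\dv(1-h')=\varphi(\dv(1-h)).
\end{equation}
Taking $p$-th powers, we get such an $h'$ for every non-constant $h$. It is determined by \eqref{sharp}, so $(1-h)'=1-h'$.

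Suppose that $h_1$, $h_2$ and $h_1h_2$ are non-constant. The quotient of $(h_1h_2)'$ by $h_1'h_2'$ is constant. By \eqref{sharp}, it is $1$ if $h_1$ and $h_2$ both take the value $1$ at some place. In general, choose places $P_1,P_2,P_3$ at which $h_1$, $h_2$, $h_1h_2$, respectively, take the value $1$. By weak approximation, choose $h_3$ with a pole at a new place and with $(h_2h_3)(P_1)=h_3(P_2)=h_3(P_3)=1$. These conditions are compatible if some of the places coincide. Then
$$(h_1h_2)'h_3'=(h_1h_2h_3)'=h_1'(h_2h_3)'=h_1'h_2'h_3'.$$
So $h\mapsto h'$ extends to a homomorphism $K^*\to K'^*$, which is bijective by symmetry.

From $(1-h)'=1-h'$ we get $(f_1-f_2)'=f_1'-f_2'$ whenever $f_2/f_1$ is non-constant. The remaining case follows by writing $f_1-f_2=(f_1-u)-(f_2-u)$ with $u/f_1$ non-constant. Thus $h\mapsto h'$ is an isomorphism of fields, and it induces $\varphi$ by \eqref{sharp}.
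\end{proof}

\section{Geometric and finite versions of Theorem \ref{cor}}

As in \cite{Cor}, constant characters can be left out of the hypothesis. One can also restrict to finitely many characters. Let $\Ch^{\le n}(K)$ be the subgroup of $\Ch(K)$ generated by the characters whose conductor has degree at most $n$. It is finite, by class field theory.

\begin{theorem}
Fix a finite field $k$, a genus $g$ and a prime $\ell$. There is an integer $n$ such that the following are equivalent for all curves $X,Y$ of genus $g$ over $k$.
\begin{enumerate}
\item[\textup{(a)}] $X$ is isomorphic to a Frobenius twist of $Y$.
\item[\textup{(b)}] There is an isomorphism that preserves $L$-series between a complement of $\langle\deg\rangle$ in $\Ch(k(X))$ and a complement of $\langle\deg\rangle$ in $\Ch(k(Y))$.
\item[\textup{(c)}] There is an isomorphism $\Ch^{\le n}(k(X))\to\Ch^{\le n}(k(Y))$ that preserves $L$-series.
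\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b) and (c). We have $L(\chi+\deg,T)=L(\chi,e^{2\pi i/\ell}T)$. So an isomorphism as in (b) extends, by $\deg\mapsto\deg$, to one as in Theorem \ref{cor}. This gives (a).

For given $X,Y$, let $I_n$ be the finite set of isomorphisms as in (c). An $L$-series determines the degree of the conductor, so restriction maps $I_{n+1}$ to $I_n$. If all $I_n$ are non-empty, then so is their inverse limit, and Theorem \ref{cor} gives (a). Thus if (a) fails, $I_n$ is empty for all large $n$. There are only finitely many curves of genus $g$ over $k$, so one $n$ works for all pairs.
\end{proof}

\end{document}
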